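\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{Thm*}{Theorem}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Que}[equation]{Question}
\newtheorem*{Hyp*}{Hypothesis}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ihom}[1]{\mathsf{hom}(#1)}
\newcommand{\SET}[2]{\big\{\,#1\,\big|\,#2\,\big\}}
\newcommand{\Loco}[1]{\operatorname{Locid}\langle #1\rangle}
\newcommand{\gP}{g_{\cat P}}
\newcommand{\gQ}{g_{\cat Q}}
\newcommand{\LP}{\Lambda^{\cat P}}
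\newcommand{\LQ}{\Lambda^{\cat Q}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cosupp}{Cosupp}
\DeclareMathOperator{\Der}{D}

\begin{document}

\title[A short proof of the bootstrap theorem]{A short proof of the bootstrap theorem for costratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Castellana, Heard and Sanders proved that a stratified tensor-triangulated category is costratified if it admits a conservative geometric functor to a costratified one. We give a short formal proof, which uses no Brown--Comenetz duality, perfect cogeneration, local-to-global principle or base change for cosupport. The point is that the property that every colocalizing coideal is a right orthogonal descends by adjunction alone. The same method strengthens the pointwise form of the theorem.
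\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The right orthogonal of any class of objects in a tensor-triangulated category is a colocalizing coideal. Once the localizing ideals of the category have been classified, so have these right orthogonals, and the problem of classifying colocalizing coideals becomes that of showing that there are no others. Neeman \cite{Nee11} solved this problem for derived categories of commutative noetherian rings, and Benson--Iyengar--Krause \cite{BIK12} solved it for stable module categories of finite groups.

Barthel--Castellana--Heard--Sanders \cite{BCHS} developed a general theory in which the two classifications, called stratification and costratification, are given by subsets of the Balmer spectrum. Their examples in algebra, geometry and topology rest on a descent result which they call the bootstrap theorem, and which we take to be the main theorem of their paper. Our purpose is to show that it follows from a few lines of adjunction.

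\subsection*{Content and summary of main results}

\begin{Hyp*}
All tt-categories in this paper are rigidly-compactly generated. A tt-category which is said to be stratified or costratified is understood to have weakly noetherian spectrum.
\end{Hyp*}

We prove the following statement, which is \cite[Corollary~17.4]{BCHS}, together with its version for families of functors \cite[Theorem~17.7]{BCHS} (Theorem~\ref{thm:bootstrap}):

\begin{Thm*}[Barthel--Castellana--Heard--Sanders]
Let $\cat T$ be stratified, let $\cat S$ be costratified, and let $f^*\colon\cat T\to\cat S$ be a conservative geometric functor. Then $\cat T$ is costratified.
\end{Thm*}

The original proof works one prime at a time. It reduces costratification to the minimality of the costalks \cite[Theorems~6.4 and~7.7]{BCHS}, shows that the map on spectra is surjective \cite[Corollary~13.19]{BCHS}, and computes cosupports along its fibers with an Avrunin--Scott identity \cite[Corollary~14.19]{BCHS}. It then shows that a nonzero coideal in a costalk contains certain Brown--Comenetz duals, which cogenerate the costalk by the theory of perfect generation \cite[Section~9, Proposition~16.1 and Lemma~17.1]{BCHS}.

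We omit all of these steps by descending a property which does not mention the spectrum. Write $f^*\dashv f_*\dashv f^!$ for the adjoints. Then (Theorem~\ref{thm:descent}):

\begin{Thm*}
Suppose that $f_*(\unit)$ generates $\cat T$ as a localizing ideal. If every colocalizing coideal of $\cat S$ is a right orthogonal, then so is every colocalizing coideal of~$\cat T$.
\end{Thm*}

Indeed, a colocalizing coideal $\cat C$ of $\cat T$ is the preimage under $f^!$ of the colocalizing coideal
\[
\SET{s\in\cat S}{f_*\ihom{x,s}\in\cat C\text{ for all }x\in\cat S},
\]
and the preimage under $f^!$ of a right orthogonal is a right orthogonal. To deduce the bootstrap theorem, one uses stratification of $\cat T$ twice: to see that $f_*(\unit)$ generates, and to list the right orthogonals. The only results quoted in this proof are the multiplication rule for the Balmer--Favi idempotents, the existence of the two adjoints, and the projection formula.

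There is also a pointwise form of the bootstrap theorem \cite[Theorem~17.2]{BCHS}. It assumes that $\cat T$ is stratified and that the costalks of $\cat S$ are minimal along a whole fiber. Our method needs a hypothesis at just one prime of each category (Theorem~\ref{thm:pointwise}).

\subsection*{Relation to earlier work}
Several of our ingredients are known. The link between costratification and right orthogonals (Lemma~\ref{lem:criterion}) is essentially contained in \cite[Corollary~7.20 and Proposition~7.21]{BCHS}, and goes back to \cite{Nee11,BIK12}. The use of the isomorphism \eqref{eq:duality} to rebuild an object $t$ from $f^!t$ is central to the descent theorem of Shaul--Williamson \cite[Section~3]{SW}. Theirs is the closest argument to ours; it descends minimality when one noetherian ring acts on both categories. The same device appears in \cite[Remark~13.24 and the proof of Theorem~17.2]{BCHS}, and \cite[Lemma~20.9]{BCHS} recovers a coideal from its image under $f^!$ when $f_*$ is in addition conservative. See \cite{BCHV19} for earlier descent results for ring spectra, and \cite{Gom} for a fiberwise description of localizing ideals.

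Streamlined classifications for rings, schemes and dg algebras have been given by Verasdanis \cite{Ver} and by Alonso--Jerem\'ias--Loureiro \cite{AJL24,AJL26}. The latter authors argue directly from the hypothesis that the residue fields generate. For the bootstrap theorem with a general target $\cat S$, we know of no earlier proof other than that of \cite{BCHS}. What we add is the idea of descending orthogonality in place of minimality, by means of the coideal displayed above.

\subsection*{Outline of the document}
In Section~\ref{sec:orthogonals} we fix terminology and express costratification through right orthogonals. Section~\ref{sec:descent} contains the descent theorem, from which we deduce the bootstrap theorem in Section~\ref{sec:bootstrap}. The remaining sections are not needed for that proof. They treat the pointwise form (Section~\ref{sec:pointwise}), applications (Section~\ref{sec:applications}), and open questions (Section~\ref{sec:questions}). References to \cite{BCHS} follow the numbering of the arXiv version.

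\section{Right orthogonals and costratification}\label{sec:orthogonals}

\begin{Ter}
Let $\cat T$ be a tt-category with unit $\unit$ and internal hom $\ihom{-,-}$, which is exact in each variable as in \cite[Appendix~A]{HPS97}. We write $\cat T(-,-)$ for groups of morphisms. A \emph{localizing ideal} is a thick subcategory closed under coproducts and under $a\otimes-$ for all $a\in\cat T$. A \emph{colocalizing coideal} is a thick subcategory closed under products and under $\ihom{a,-}$ for all $a\in\cat T$. A class of objects $\cat E$ generates a localizing ideal $\Loco{\cat E}$ and determines a colocalizing coideal
\[
\cat E^\perp\coloneqq\SET{t\in\cat T}{\ihom{e,t}=0\text{ for all }e\in\cat E}.
\]
A subcategory of this form is called a \emph{right orthogonal}.
\end{Ter}

\begin{Rem}
Let $\cat C$ be a colocalizing coideal and let $t\in\cat T$. The objects $a$ with $\ihom{a,t}\in\cat C$ form a localizing ideal, because $\ihom{-,t}$ is exact, turns coproducts into products, and satisfies $\ihom{b\otimes a,t}\cong\ihom{b,\ihom{a,t}}$. Hence
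\begin{equation}\label{eq:building}
\ihom{\cat E,t}\subseteq\cat C\iff\ihom{\Loco{\cat E},t}\subseteq\cat C.
\end{equation}
For $\cat C=0$ this says that $\cat E^\perp=\Loco{\cat E}^\perp$.
\end{Rem}

\begin{Rem}
A Thomason subset $Y\subseteq\Spc(\cat T^c)$ has an idempotent triangle $e_Y\to\unit\to f_Y$. If $W=Y_1\cap Y_2^c$ with $Y_1$ and $Y_2$ Thomason, then $g_W\coloneqq e_{Y_1}\otimes f_{Y_2}$ depends only on $W$, and
\begin{equation}\label{eq:idempotents}
g_W\otimes g_{W'}\cong g_{W\cap W'},\qquad g_W=0\iff W=\varnothing;
\end{equation}
see \cite[Section~7]{BF11} and \cite[Lemma~1.27]{BHS23}. The spectrum is \emph{weakly noetherian} if every singleton is such a subset $W$. In that case the objects $\gP\coloneqq g_{\{\cat P\}}$ are nonzero, $\gP\otimes\gP\cong\gP$, and $\gP\otimes\gQ=0$ for $\cat P\neq\cat Q$.
\end{Rem}

\begin{Def}[\cite{BF11,BHS23,BCHS}]
Suppose $\Spc(\cat T^c)$ is weakly noetherian. Put
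\[
\Supp(t)\coloneqq\SET{\cat P}{\gP\otimes t\neq0},\qquad
\Cosupp(t)\coloneqq\SET{\cat P}{\ihom{\gP,t}\neq0},
\]
and extend these to classes of objects by taking unions. The category $\cat T$ is \emph{stratified} if $\Supp$ is a bijection from localizing ideals to subsets of $\Spc(\cat T^c)$. It is \emph{costratified} if $\Cosupp$ is a bijection from colocalizing coideals to subsets of $\Spc(\cat T^c)$.
\end{Def}

\begin{Lem}\label{lem:criterion}
If $\cat T$ is costratified, then each of its colocalizing coideals is a right orthogonal. The converse holds if $\cat T$ is stratified.
\end{Lem}

\begin{proof}
For a subset $Z\subseteq\Spc(\cat T^c)$ put
\[
\cat C_Z\coloneqq\SET{t}{\Cosupp(t)\subseteq Z}=\SET{\gP}{\cat P\notin Z}^\perp.
\]
The object $\ihom{\gP,\gP}$ has cosupport $\{\cat P\}$, since $\ihom{\gQ\otimes\gP,\gP}$ is nonzero exactly when $\cat Q=\cat P$. Thus $\Cosupp(\cat C_Z)=Z$. It follows that $\cat T$ is costratified if and only if every colocalizing coideal is one of the $\cat C_Z$. This gives the first claim.

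Now let $\cat T$ be stratified and let $\cat E$ be a class of objects. The ideals $\Loco{\cat E}$ and $\Loco{\gP\mid\cat P\in\Supp(\cat E)}$ both have support $\Supp(\cat E)$, because the kernel of each $\gQ\otimes-$ is a localizing ideal. They are therefore equal, and $\cat E^\perp=\cat C_{\Supp(\cat E)^c}$ by \eqref{eq:building}. So every right orthogonal is one of the $\cat C_Z$, which gives the second claim.
\end{proof}

\section{Descending orthogonality}\label{sec:descent}

The Balmer spectrum plays no role in this section.

\begin{Ter}
A \emph{geometric functor} $f^*\colon\cat T\to\cat S$ is an exact symmetric monoidal functor which preserves coproducts. By \cite[Corollary~2.14 and Proposition~2.15]{BDS16} there are exact adjoints $f^*\dashv f_*\dashv f^!$ and a natural projection formula $f_*(f^*a\otimes x)\cong a\otimes f_*x$. Taking right adjoints of both sides as functors of $a$ gives
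\begin{equation}\label{eq:duality}
f_*\ihom{x,f^!t}\cong\ihom{f_*x,t}\qquad(x\in\cat S,\ t\in\cat T).
\end{equation}
As in \cite{BCHS,BHSZ}, a family of geometric functors $(f_i^*\colon\cat T\to\cat S_i)_{i\in I}$ is \emph{weakly descendable} if $\unit\in\Loco{(f_i)_*\unit\mid i\in I}$.
\end{Ter}

\begin{Lem}\label{lem:transfer}
Let $f^*\colon\cat T\to\cat S$ be a geometric functor. For a colocalizing coideal $\cat C$ of $\cat T$, put
\[
\cat C^f\coloneqq\SET{s\in\cat S}{f_*\ihom{x,s}\in\cat C\text{ for all }x\in\cat S}.
\]
\begin{enumerate}
\item $\cat C^f$ is a colocalizing coideal of $\cat S$.
\item If $\cat C=0$ then $\cat C^f=0$.
\item For $y\in\cat S$ and $t\in\cat T$, we have
\[
\ihom{y,f^!t}\in\cat C^f\iff\ihom{f_*(\cat S\otimes y),t}\subseteq\cat C.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Each functor $f_*\ihom{x,-}$ is exact and preserves products, so $\cat C^f$ is thick and closed under products. The isomorphism $\ihom{x,\ihom{y,s}}\cong\ihom{x\otimes y,s}$ shows that it is a coideal, and together with \eqref{eq:duality} it gives (c). For (b), take $x=s$ and note that $\cat T(\unit,f_*\ihom{s,s})\cong\cat S(s,s)$.
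\end{proof}

\begin{Thm}\label{thm:descent}
Let $(f_i^*\colon\cat T\to\cat S_i)_{i\in I}$ be a weakly descendable family. If every colocalizing coideal of each $\cat S_i$ is a right orthogonal, then every colocalizing coideal of $\cat T$ is a right orthogonal.
\end{Thm}

\begin{proof}
Let $\cat C$ be a colocalizing coideal of $\cat T$. By Lemma~\ref{lem:transfer}(a) we may write $\cat C^{f_i}=\cat E_i^\perp$. For $t\in\cat T$ we then have
\begin{align*}
t\in\cat C
&\iff\ihom{(f_i)_*\cat S_i,t}\subseteq\cat C&&\text{for all }i\\
&\iff f_i^!t\in\cat C^{f_i}&&\text{for all }i\\
&\iff\ihom{\cat E_i,f_i^!t}=0&&\text{for all }i\\
&\iff\ihom{(f_i)_*(\cat S_i\otimes\cat E_i),t}=0&&\text{for all }i.
\end{align*}
In the first line, $\Rightarrow$ holds because $\cat C$ is a coideal, and $\Leftarrow$ follows from weak descendability and \eqref{eq:building}, since $\ihom{\unit,t}\cong t$. The second line is Lemma~\ref{lem:transfer}(c) with $y=\unit$. The third is the choice of $\cat E_i$. The fourth is Lemma~\ref{lem:transfer}(b,c) for the zero coideal. Hence $\cat C$ is the right orthogonal of $\bigcup_i(f_i)_*(\cat S_i\otimes\cat E_i)$.
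\end{proof}

\section{The bootstrap theorem}\label{sec:bootstrap}

\begin{Thm}\label{thm:bootstrap}
Let $\cat T$ be stratified and let $(f_i^*\colon\cat T\to\cat S_i)_{i\in I}$ be geometric functors to costratified categories. Suppose that for each $\cat P\in\Spc(\cat T^c)$ there is an $i$ with $f_i^*\gP\neq0$. Then $\cat T$ is costratified. In particular, this applies to a single conservative functor.
\end{Thm}

\begin{proof}
If $f_i^*\gP\neq0$, then
\[
\cat T(\gP,\gP\otimes(f_i)_*\unit)\cong\cat T(\gP,(f_i)_*f_i^*\gP)\cong\cat S_i(f_i^*\gP,f_i^*\gP)\neq0,
\]
so $\cat P\in\Supp((f_i)_*\unit)$. Thus $\Loco{(f_i)_*\unit\mid i\in I}$ has full support, and equals $\cat T$ by stratification. That is, the family is weakly descendable. By Lemma~\ref{lem:criterion}, the colocalizing coideals of each $\cat S_i$ are right orthogonals. By Theorem~\ref{thm:descent}, so are those of $\cat T$. By Lemma~\ref{lem:criterion} again, $\cat T$ is costratified.
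\end{proof}

\begin{Rem}
In \cite[Theorem~17.7]{BCHS} the family is assumed to be jointly surjective on spectra. This implies our hypothesis. Indeed, let $f^*\colon\cat T\to\cat S$ induce the map $\varphi$ between weakly noetherian spectra. By \cite[Proposition~5.11]{BS17} we have $f^*e_Y\cong e_{\varphi^{-1}(Y)}$ and $f^*f_Y\cong f_{\varphi^{-1}(Y)}$ for each Thomason subset $Y$. Hence $f^*\gP\cong g_{\varphi^{-1}(\{\cat P\})}$, and \eqref{eq:idempotents} gives
\begin{equation}\label{eq:fiber}
f^*\gP\otimes\gQ\cong\gQ\neq0\qquad\text{whenever }\varphi(\cat Q)=\cat P.
\end{equation}
The cited theorem also records that a costratified category is stratified. We reprove this in Proposition~\ref{prop:converse}.
\end{Rem}

\section{Descending minimality}\label{sec:pointwise}

In this section all spectra are weakly noetherian.

\begin{Def}
Put $\LP\coloneqq\ihom{\gP,-}$. The \emph{costalk} $\LP\cat T$ is the essential image of this functor. A nonzero localizing ideal, or colocalizing coideal, is \emph{minimal} if it contains no smaller nonzero one.
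\end{Def}

\begin{Rem}
If $\{\cat P\}=Y_1\cap Y_2^c$ with $Y_1,Y_2$ Thomason, then $\LP\cat T=\{f_{Y_1},e_{Y_2}\}^\perp$. Indeed, $f_{Y_1}$ and $e_{Y_2}$ annihilate $\gP$, which gives one inclusion. Conversely, for $t$ in this right orthogonal the idempotent triangles give $\ihom{e_{Y_1},t}\cong t\cong\ihom{f_{Y_2},t}$, so $t\cong\LP t$. Thus $\LP\cat T$ is a colocalizing coideal. It is nonzero, as it contains $\ihom{\gP,\gP}$.
\end{Rem}

\begin{Thm}\label{thm:pointwise}
Let $f^*\colon\cat T\to\cat S$ be a geometric functor, let $\cat Q\in\Spc(\cat S^c)$, and put $\cat P=\varphi(\cat Q)$. If the localizing ideal $\Loco{\gP}$ and the colocalizing coideal $\LQ\cat S$ are minimal, then so is the colocalizing coideal $\LP\cat T$.
\end{Thm}

\begin{proof}
By \eqref{eq:fiber} and the projection formula, each object $a$ of $f_*(\cat S\otimes\gQ)$ satisfies $a\cong\gP\otimes a$, and so lies in $\Loco{\gP}$. These objects are not all zero: there is a compact $c$ with $\cat S(c,\gQ)\neq0$, and then $\cat T(\unit,f_*(c^\vee\otimes\gQ))\neq0$, where $c^\vee$ is the dual of $c$. By minimality they generate $\Loco{\gP}$. Lemma~\ref{lem:transfer}(c) and \eqref{eq:building} therefore give
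\begin{equation}\label{eq:local}
\LQ f^!t\in\cat C^f\iff\LP t\in\cat C
\end{equation}
for every $t\in\cat T$ and every colocalizing coideal $\cat C$ of $\cat T$.

Suppose that $\cat C\subseteq\LP\cat T$ contains a nonzero object $t\cong\LP t$. Applying \eqref{eq:local} to $\cat C$ and to the zero coideal, we find that $\LQ f^!t$ is a nonzero object of $\cat C^f\cap\LQ\cat S$. Hence $\LQ\cat S\subseteq\cat C^f$ by minimality. The left side of \eqref{eq:local} now holds for every object of $\cat T$, so $\cat C=\LP\cat T$.
\end{proof}

\begin{Rem}
If $\cat T$ is stratified then $\Loco{\gP}$ is minimal, since its support is a single point. Theorem~\ref{thm:pointwise} thus contains \cite[Theorem~17.2]{BCHS}. The use of the objects $f_*(c\otimes\gQ)$ as generators is taken from the proof given there.
\end{Rem}

\section{Applications and examples}\label{sec:applications}

\begin{Exa}
Let $k$ be a field. A nonzero colocalizing subcategory of $\Der(k)$ contains $k$, and every complex is a retract of a product of shifts of $k$. So the only colocalizing coideals are $\{k\}^\perp=0$ and $\varnothing^\perp=\Der(k)$. Now let $R$ be a commutative ring whose residue fields generate $\Der(R)$ as a localizing ideal, for instance a noetherian ring \cite{Nee92}. Applied to the functors $\Der(R)\to\Der(k(\mathfrak p))$, the proof of Theorem~\ref{thm:descent} shows that every colocalizing coideal of $\Der(R)$ equals $\SET{k(\mathfrak p)}{\mathfrak p\in Z}^\perp$ for some $Z\subseteq\Spec(R)$. This is the essential part of the classification in \cite{Nee11} and of its extension to such rings in \cite{AJL24,AJL26}.
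\end{Exa}

The next result is \cite[Theorem~7.19]{BCHS}, itself modelled on \cite[Theorem~9.7]{BIK12}. Right orthogonals give a direct proof of it as well.

\begin{Prop}\label{prop:converse}
A costratified tt-category $\cat T$ is stratified.
\end{Prop}

\begin{proof}
Let $a\in\cat T$. As in the proof of Lemma~\ref{lem:criterion}, we have $\{a\}^\perp=\cat C_Z$ for some~$Z$. If $\cat P\in Z$, then $\ihom{\gP,\gP\otimes a}\in\cat C_Z$, so $\ihom{\gP\otimes a,\gP\otimes a}=0$ and $\cat P\notin\Supp(a)$. If $\cat P\notin\Supp(a)$, then $\ihom{\gP,\gP}\in\{a\}^\perp$, so $\cat P\in Z$. Hence
\[
\{a\}^\perp=\SET{\gP}{\cat P\in\Supp(a)}^\perp.
\]
For a \emph{set} $\cat E$, the ideal $\Loco{\cat E}$ is the localizing subcategory generated by $\cat E\otimes\cat T^c$. It is therefore the kernel of a Bousfield localization, whose local objects are those of $\cat E^\perp$, and it equals $\SET{b}{\cat T(b,\cat E^\perp)=0}$; see \cite[Proposition~4.9.1 and Theorem~7.2.1]{Kra10}. It follows that $\Loco{a}=\Loco{\gP\mid\cat P\in\Supp(a)}$. Letting $a$ run through a localizing ideal $\cat L$ gives $\cat L=\Loco{\gP\mid\cat P\in\Supp(\cat L)}$. Thus $Z\mapsto\Loco{\gP\mid\cat P\in Z}$ is inverse to $\Supp$.
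\end{proof}

\begin{Rem}\label{rem:homological}
Since Theorem~\ref{thm:descent} does not require $\cat T$ to be stratified, it can be combined with other classifications of localizing ideals. Balmer \cite{Bal20} attaches an object $E_{\cat B}$ to each point $\cat B$ of the homological spectrum $\Spc^h(\cat T^c)$, with $\ihom{E_{\cat B},E_{\cat B'}}\neq0$ if and only if $\cat B=\cat B'$. As in \cite{BHSZ}, put
\[
\Supp^h(t)\coloneqq\SET{\cat B}{\ihom{t,E_{\cat B}}\neq0},\quad
\Cosupp^h(t)\coloneqq\SET{\cat B}{\ihom{E_{\cat B},t}\neq0},
\]
and call $\cat T$ \emph{h-stratified} if $\Supp^h$ is a bijection from localizing ideals to subsets of $\Spc^h(\cat T^c)$. We quote two of the main theorems of \cite{BHSZ}. First, a stratified category is h-stratified. Second, if all targets of a weakly descendable family are h-stratified, then so is its source.
\end{Rem}

\begin{Cor}
Let $(f_i^*\colon\cat T\to\cat S_i)_{i\in I}$ be a weakly descendable family with each $\cat S_i$ costratified. Then $\Cosupp^h$ is a bijection from the colocalizing coideals of $\cat T$ to the subsets of $\Spc^h(\cat T^c)$.
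\end{Cor}

\begin{proof}
By Proposition~\ref{prop:converse} and Remark~\ref{rem:homological}, $\cat T$ is h-stratified. By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:descent}, every colocalizing coideal has the form $\cat E^\perp$. The ideals $\Loco{\cat E}$ and $\Loco{E_{\cat B}\mid\cat B\in\Supp^h(\cat E)}$ have the same homological support by \eqref{eq:building}, so they are equal. Hence every colocalizing coideal is $\SET{t}{\Cosupp^h(t)\subseteq Z}$ for some~$Z$. For any $Z$, this coideal contains $E_{\cat B}$ for all $\cat B\in Z$, so its homological cosupport is exactly $Z$.
\end{proof}

\section{Open questions}\label{sec:questions}

We have not settled the question, raised in \cite{BCHS}, of whether every stratified category is costratified. By Lemma~\ref{lem:criterion} it is equivalent to the first question below.

\begin{Que}
Is every colocalizing coideal of a stratified category a right orthogonal?
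\end{Que}

\begin{Que}
Does Theorem~\ref{thm:descent} remain true if the family is only assumed to be jointly conservative?
\end{Que}

\end{document}
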